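# Mappable Genomes Can Be Assembled: Shotgun Sequencing with Repeats, Insertions and Deletions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Real genomes contain long repeats, and real reads contain insertions and deletions as well as substitutions. We ask how long such reads must be for exact de novo assembly. We show that errors cost nothing in read length, provided that an observer who already knew the genome could reliably place each read among boundedly many loci. Under this condition, an algorithm with no reference recovers the exact multiset of length-$L$ substrings of the genome. No statistical model of the genome is assumed. For genome length $G$ and $L=\Theta(\log G)$, the algorithm uses $G^{1+o(1)}$ reads and polynomial time. A weaker form of the mapping condition is necessary. For i.i.d. genomes, we deduce the critical read length for perfect layout at every noise level. We also show that a uniform genome can be reconstructed exactly at the noiseless critical read length when the insertion, deletion and substitution rates are each 4.7%.

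## 1 Introduction

### 1.1 Background and Motivation

In shotgun sequencing, a DNA sequence of length $G$ must be inferred from $N$ randomly located fragments of length $L$. Motahari, Bresler and Tse [1] found the fundamental limit for an i.i.d. sequence with letter distribution $\mathbf p$ and noiseless reads. Put $\bar L=L/\log G$ and $H_2(\mathbf p)=-\log\sum_a p_a^2$. Reconstruction is impossible for $\bar L<2/H_2(\mathbf p)$, and above this threshold it suffices to cover the sequence. They left open the limit for noisy reads, and named long repeats and insertion and deletion errors (indels) among the main features missing from their model.

For noiseless reads, repeats are well understood. Unlimited sampling reveals the *$L$-spectrum*, the multiset of length-$L$ substrings. It determines the genome unless there are long interleaved or triple repeats [2, 3].

Noise and repeats together are harder. Two copies of a repeat may differ in one base, while each read contains $\Theta(L)$ errors. The reads then cannot be sorted by copy, and a consensus erases the difference on which the assembly depends. With indels, even the columns of a consensus are unknown.

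### 1.2 Main contributions

We compare assembly with *read mapping*, in which the genome is given and only the locations of the reads are sought.

1. If the reads can be mapped to within boundedly many loci, the exact $L$-spectrum can be recovered de novo from $G\exp(L^{9/10})$ reads (Theorem 1). The noiseless condition for reconstruction then applies without the loss of a single base. Conversely, a stretch whose reads are very hard to map forces a large number of reads (Proposition 1).
2. For substitution noise, the number of reads per position can be made polynomial in $L$. Alternatively, the mapping condition can be weakened until it nearly meets the converse (Theorem 2).
3. For every genome determined by its spectrum, and with the number of reads in Theorem 1, perfect layout without a reference succeeds essentially as often as with one (Theorem 3).
4. For i.i.d. genomes with indels, the critical read length for perfect layout is $\inf_\rho(1+\rho)/E(\rho)$, where $E$ is Gallager's function of the channel (Theorem 4). For uniform genomes, exact reconstruction keeps its noiseless threshold up to an explicit noise level (Theorem 5).

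For $L=\Theta(\log G)$, our number of reads is optimal up to a factor $G^{o(1)}$. We do not determine this factor.

### 1.3 Related Work

For i.i.d. genomes and substitution noise below a threshold (19% in the uniform case), Motahari, Ramchandran, Tse and Ma [4] remove all but a vanishing fraction of the errors at the noiseless read length. Lam, Khalak and Tse [5] obtain approximate reconstruction for a random genome with planted repeats. Both works use fewer reads than we do. Ganguly, Mossel and Rácz [7] allow adversarial indels and reconstruct a uniform genome up to an edit distance linear in $G$.

The closest work is that of Shomorony, Courtade and Tse [6], from whom we take the goal of correcting the spectrum of an arbitrary genome. They have one read per position, with adversarial erasures or substitutions. Their guarantee gives up a read length proportional to the number of errors times the number of approximate repeats. We know of no earlier guarantee of exact assembly from a near-linear number of reads with a constant indel rate at the noiseless read length.

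Recovering the spectrum is an instance of *population recovery*. For arbitrary strings under deletions, known bounds are at least exponential in the number of strings [8, 9]. For independent random strings, [10] treats populations of size $\exp(\Theta(L^{1/3}))$. A single string can be recovered from quasipolynomially many deletion traces [11]. Our population can contain $2^{\Theta(L)}$ overlapping strings.

Several ideas come from this literature. Subsequence counts are used in [8]. For substitution noise, Lovett and Zhang [12] filter out distant strings before separating nearby ones, and [13] studies estimators based on Hamming weight. Aperiodic words serve as landmarks in the work of Robson and of Chase [14]. The main new tool here is an exact identity that combines a filter with subsequence counts under indels (Lemma 4).

### 1.4 Notations and Outline

We write $\Sigma=\{\mathsf A,\mathsf C,\mathsf G,\mathsf T\}$, and $\log$ has base 2. The positive constants $c,C$ may change from line to line. They never depend on $G$, $L$, $N$ or the genome. Throughout, $L$ is sufficiently large and $G\ge L$.

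Section 2 gives the main theorem and the algorithm. Sections 3, 4 and 5 treat substitution noise, perfect layout and i.i.d. genomes. Section 6 lists open problems. The longer proofs are in the appendices.

## 2 Arbitrary DNA Sequences

### 2.1 Formulation and Result

Let $\mathbf s$ be a circular sequence of length $G$, to be recovered up to rotation. Its *window* at $t$ is $x_t=\mathbf s[t,t+L-1]$. Its spectrum is the vector $m(x)=\#\{t:x_t=x\}$, for $x\in\Sigma^L$.

The reads $Y_1,\dots,Y_N$ are independent. Each is obtained by passing a uniformly chosen window through a channel $W$ that treats the bases independently:

- Before each base, $j\ge0$ uniform letters are inserted with probability $(1-p_I)p_I^j$.
- The base $a$ is deleted with probability $p_D$. Otherwise it is read as $b$ with probability $Q(b|a)$.

We assume that $Q$ is invertible with smallest entry $q>0$, and that either $0<p_I,p_D<1$ or $p_I=p_D=0$. The assembler knows $G$, $L$ and the channel.

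Put $\mu(y)=\sum_tW(y|x_t)$. Given the genome, the posterior probability that a read $y$ starts at $t$ is $\psi_t(y)=W(y|x_t)/\mu(y)$. Define the *confusion matrix*
$$\Pi(t,t')=\sum_y\frac{W(y|x_t)W(y|x_{t'})}{\mu(y)} .$$
This is the probability that a read from $t$ is placed at $t'$ by sampling from the posterior. The matrix is symmetric and stochastic.

**Definition.** The genome is *$M$-mappable* if for each $t$ there is a union $\mathcal B_t$ of at most $M$ intervals of $L$ positions such that
$$\sum_{t'\notin\mathcal B_t}\Pi(t,t')\le\exp(-L^{4/5}).$$

**Theorem 1.** *Fix the channel and $M$, and let $N\ge G\exp(L^{9/10})$. For every $M$-mappable genome, the algorithm of Section 2.3 outputs the exact spectrum with probability at least $1-\exp(-L^{4/5})$. Its running time is polynomial in $4^L$ and the total length of the reads.*

An Eulerian cycle in the de Bruijn graph then gives a sequence with this spectrum. So the genome is recovered whenever noiseless reads of the same length could recover it. For $L\le(\log G)^{1.1}$, the required number of reads is $G^{1+o(1)}$.

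**Remark.** Mappability allows repeats of any length, with copies that are identical or arbitrarily similar. For example, let $\alpha$ exceed the mean number of errors per base, for each letter. A read is within edit distance $\alpha L$ of its window except with probability $e^{-cL}$. Since $\Pi(t,t')\le\sum_y\min\{W(y|x_t),W(y|x_{t'})\}$, windows more than $2\alpha L$ edits apart have $\Pi(t,t')\le2e^{-cL}$. Hence for $L\ge C\log G$, it suffices that the windows within $2\alpha L$ edits of any given window start in $M$ intervals of length $L$.

### 2.2 Mapping-limited regime

Some condition on mapping is needed.

**Proposition 1.** *Let $\mathbf s'$ differ from $\mathbf s$ in one base, and let $\mathcal I$ index the $L$ windows containing that base. If an assembler succeeds with probability at least $3/4$ on both genomes, then*
$$N\ \ge\ \frac{q^2G}{2L\sum_{t\in\mathcal I}\Pi(t,t)} .$$

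*Proof.* Changing one input base changes $W(y|x)$ by a factor in $[q,1/q]$. Thus $|\mu'-\mu|\le q^{-1}\sum_{t\in\mathcal I}W(\cdot|x_t)$, where $\mu'$ belongs to $\mathbf s'$. By Cauchy–Schwarz, the $\chi^2$-divergence between the laws of one read is at most $Lq^{-2}G^{-1}\sum_{t\in\mathcal I}\Pi(t,t)$. The laws of $N$ reads are at total variation distance at least $1/2$, so Pinsker's inequality gives $N\chi^2\ge1/2$. ∎

### 2.3 The Algorithm

Set
$$\ell=\lceil L^{3/4}\rceil,\qquad k=2\ell+1,\qquad\kappa=4M^2L^2 .$$
Call a word of length $k$ *periodic* if it has a period at most $\ell$. The *level* of $x\in\Sigma^L$ is the least $j\ge0$ such that $x[j+1,j+k]$ is not periodic. Words of level 0 are *anchored*. Words for which no such $j$ exists are *tandem*.

A *fractional spectrum* is a vector $m'\ge0$ on $\Sigma^L$ of total mass $G$. We write $\mu'(y)=\sum_xm'(x)W(y|x)$.

Let $\phi(v)=v$ for $v\le1$, and $\phi(v)=1+\ln v$ for $v\ge1$. Define the *truncated log-likelihood* $\Lambda(m')=\sum_i\Lambda(m';Y_i)$ by
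$$\Lambda(m';y)=\min_{\nu>0}\Big\{\ln\nu-1+\sum_xm'(x)\,\phi\big(W(y|x)/\nu\big)\Big\}.$$
As a minimum of affine functions, it is concave in $m'$. To *fit* over a set of fractional spectra means to maximize $\Lambda$ over that set within additive error 1.

To *round* $m'$, form an integer vector $\hat m$ as follows.

- For anchored $z$ with $m'(z)\ge1/2$, compute $v(z)=\sum_yW(y|z)^2/\mu'(y)$ within $1/(16\kappa^2)$. If the result is at least $1/(8\kappa^2)$, let $\hat m(z)$ be the integer nearest to $\min\{m'(z),\kappa\}$.
- On all other anchored words, and on tandem words, set $\hat m=0$.
- For the remaining words $aw$, with $a\in\Sigma$, proceed by increasing level and set
$$\hat m(aw)=\sum_b\hat m(wb)-\sum_{a'\ne a}\hat m(a'w).\tag{1}$$

Lemma 2 shows that (1) uses only words of lower level.

**Spectrum Algorithm:**

1. Initialize $\hat m=0$.
2. For $j=0,\dots,\lceil\log G\rceil$, put $R_j=\max\{2^{-j}G,\,4\kappa4^k\}$. Fit over $\{m':\|m'-\hat m\|_1\le R_j\}$, and replace $\hat m$ by the rounding of the result.
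3. Fit over the $m'$ that agree with $\hat m$ on all non-tandem words. Output the nearest integer vector.

The algorithm fails if a feasible set is empty.

### 2.4 Sketch of Proof

The truncation prevents tiny weights from being tuned to individual reads. As a result, a fit within radius $R$ has squared Hellinger error much smaller than $R$. The main task is to turn this into a bound on the number of wrong multiplicities.

The posteriors $\psi_t$ sum to one, so they divide the Hellinger error among the positions. They are used only in the analysis. Weighting reads by $\psi_t$ suppresses all windows outside $\mathcal B_t$. Requiring a given aperiodic prefix leaves only $O(L^{1/4})$ windows, and subsequence counts separate these.

Weighting a read distorts the law of its errors, which would ordinarily bias the counts. Lemma 4 removes this bias exactly. This determines most anchored multiplicities, and the conservation law (1) supplies the other non-tandem ones. Each round therefore halves the radius. The details are in Appendix A.

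### 2.5 Complexity of the Algorithm

Each $W(y|x)$ is computed by dynamic programming. The minimization over $\nu$ is convex in $\ln\nu$, and its solution is at least $\min_xW(y|x)$. So each $\Lambda(\cdot\,;y)$ has slopes $O(L)$. A fit maximizes a Lipschitz concave function over an explicit polytope in $O(4^L)$ variables, which the ellipsoid method does in polynomial time. Finally, $v(z)$ is the mean under $W(\cdot|z)$ of a quantity in $[0,2]$, so its sum may be restricted to $|y|\le CL$.

## 3 Substitution Noise

Without indels, either the hypothesis or the number of reads can be improved.

**Theorem 2.** *Let $p_I=p_D=0$. In each of the following cases, a maximum likelihood sequence of length $G$ has the correct spectrum with probability at least $1-e^{-L}$.*

*(a) $\min_t\Pi(t,t)\ge e^{-o(L)}$, and $N\ge Ge^{o(L)}$ for a suitable second $o(L)$ term.*

*(b) Every row of $\Pi$ has all but $1/(8M^2L)$ of its mass on $M$ entries, and $N\ge C^ML^3G$, where $C$ depends only on $Q$.*

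Part (b) is useful for long reads. Part (a) nearly matches Proposition 1 when $L=\Theta(\log G)$. With $G^{1+o(1)}$ reads, the condition $\Pi(t,t)\ge G^{-o(1)}$ is sufficient if it holds at every position. To tell the genome from all its single-base variants, it must hold somewhere in every $L$ consecutive positions. The proof is in Appendix B.

## 4 Perfect Layout

The criterion used for noisy reads in [1] is *perfect layout*: every read must be placed correctly, up to one global rotation. Without indels, we require the exact starting position. With indels the first bases may be deleted, so we require an error smaller than $L$. This means that the claimed and true windows overlap.

Let $P_e(\mathbf s)$ be the least probability of misplacing one read when $\mathbf s$ is known. Given the reference, the best probability of placing all reads on it is $(1-P_e(\mathbf s))^N$.

**Theorem 3.** *Let $N\ge G\exp(L^{9/10})$. There is an assembler which, for every $\mathbf s$ determined by its spectrum, outputs $\mathbf s$ and a perfect layout with probability at least*
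$$(1-P_e(\mathbf s))^N-1/L .$$

*Proof.* Run the Spectrum Algorithm with $M=4$. Write the resulting sequence in its lexicographically least rotation, and map the reads to it optimally.

We may assume $(1-P_e)^N>1/L$, so that $P_e\le(\ln L)/N$. Let $T$ be the start of a read and let $T'$ be a posterior sample. Their joint law is $\Pi/G$. Each is at distance less than $L$ from the optimal estimate except with probability $P_e$. Therefore the entries of $\Pi$ at circular distance at least $2L$ from the diagonal sum to at most $2GP_e\le\exp(-L^{4/5})$. So $\mathbf s$ is 4-mappable, and Theorem 1 applies. ∎

## 5 I.i.d. DNA Model

Now let $\mathbf s$ be i.i.d. with a law $\mathbf p$ of full support, and let $G\to\infty$ with $L/\log G\to\bar L$. For $0\le\rho\le1$, define
$$E_n(\rho)=-\log\sum_y\Big(\sum_{x\in\Sigma^n}\mathbf p(x)W(y|x)^{\frac1{1+\rho}}\Big)^{1+\rho},\qquad E(\rho)=\inf_n\frac{E_n(\rho)}n,$$
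and set
$$\bar L^*=\inf_{0<\rho\le1}\frac{1+\rho}{E(\rho)}\in(0,\infty].$$

**Theorem 4.** *If $\bar L>\bar L^*$, then $G^{1+o(1)}$ reads suffice for exact reconstruction together with perfect layout, with probability tending to 1. If $\bar L<\bar L^*$ and $N\ge G^{1-o(1)}$, the probability of perfect layout tends to 0 for every algorithm.*

The converse includes every $N$ large enough to cover the genome. For noiseless reads, the formula reduces to $2/H_2(\mathbf p)$. Without indels, $E=E_1$. For a uniform genome with symmetric substitution rates of 1% and 10%, it gives $\bar L^*\approx1.29$ and $2.39$. The greedy algorithm of [1] is guaranteed to work, with fewer reads, above $2.16$ and $5.29$.

Reconstruction does not require every read to be placed correctly, and it can succeed below $\bar L^*$.

**Theorem 5.** *Let $\mathbf p$ be uniform, and let $Q$ be symmetric with error probability $p_S\in(0,3/4)$. With $H_b$ the binary entropy function, suppose that*
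$$J:=(1-p_D)\big(2-H_b(p_S)-p_S\log3\big)-H_b(p_D)-\frac{H_b(p_I)}{1-p_I}>0 .$$
*If $\bar L>\max\{1,1/J\}$, the genome can be reconstructed exactly from $G^{1+o(1)}$ reads in polynomial time, with probability tending to 1.*

For $\bar L<1$, reliable reconstruction is impossible even without noise [1]. So whenever $J\ge1$, the critical read length is exactly the noiseless one. For instance, $p_I=p_D=p_S=0.047$ gives $J>1.01$. Both theorems are proved in Appendix C.

## 6 Discussions and Future Work

**Coverage depth.** We have not optimized the exponent $9/10$, and our estimates take effect only for very large $L$. It is natural to ask whether the methods of [11] give a quasipolynomial number of reads per position. That would make the indel result near-linear for much longer reads.

**Partly mappable genomes.** An unmappable window can sometimes be inferred from its neighbors. Thus a gap remains between Theorem 1 and Proposition 1. In particular, we do not determine the threshold for exact reconstruction alone at high indel rates.

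**Read process.** Lemma 4 uses the independence of errors across bases. Errors that depend on homopolymer length would need a new argument.

## Appendix A: Proof of Theorem 1

Constants here may depend on $M$. Put
$$\lambda=N/G,\qquad\eta=\exp(-L^{7/9}),\qquad\gamma=\exp(-L^{0.89}).$$
We will use the ordering $3/4<7/9<4/5<8/9<0.89<9/10$. For a fractional spectrum $m'$, write
$$\Delta=m-m',\qquad\mathcal H=\sum_y\big(\sqrt{\mu(y)}-\sqrt{\mu'(y)}\big)^2 .$$

### A.1 Preliminaries

The matrix $\Pi$ is a Gram matrix with entries at most 1, so $\Pi(t,t')^2\le\Pi(t,t)$. If $n$ entries carry half the mass of row $t$, it follows that $\Pi(t,t)\ge1/(4n^2)$. Equal windows give equal entries, and each row sums to 1. Hence
$$\Pi(t,t)\ge1/\kappa,\qquad m(x)\le\kappa,\qquad G\le\kappa4^L .\tag{2}$$

**Lemma 1.** *For $x,x'\in\Sigma^L$, we have $W(y|x')\le q^{-L}W(y|x)$. If two possible outputs $y,y'$ differ by one edit, then $W(y'|x)\le CL\,W(y|x)$.*

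*Proof.* The probability $W(y|x)$ is a sum over parsings $y=w_1\cdots w_L$, where $w_j$ is the output of base $j$. Each term is a product of single-base probabilities $W(w_j|a)$. Changing a base or an output letter changes one factor by a ratio in $[q,1/q]$. This proves the first claim, and the second for substitutions.

With indels, $W(w|a)$ is within constant factors of $(p_I/4)^{|w|}$. Deleting a specified letter of $y$ maps its parsings onto those of the shorter word. This map is at most $L$-to-one and changes each weight by a bounded ratio. ∎

**Lemma 2.** *If $|w|=k-1$, then at most one word $aw$ and at most one word $wa$ is periodic. Consequently:*

1. *A tandem word is determined by its first $k$ letters, so there are at most $4^k$ tandem words.*
2. *If $aw\in\Sigma^L$ has level $j\ge1$, then each $a'w$ with $a'\neq a$ is anchored, and each $wb$ has level $j-1$.*

*Proof.* If $aw$ and $a'w$ have periods $\pi,\pi'\le\ell$, then $a=w_\pi=w_{\pi+\pi'}=w_{\pi'}=a'$. The other side is symmetric. The consequences follow from the definitions. ∎

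### A.2 Subsequence statistics

Let $\binom xu$ count the occurrences of $u$ as a subsequence of $x$. We use two published results.

* **Krasikov–Roditty [15].** A word of length $L$ is determined by the counts $\binom xu$ with $|u|=r_0:=\lfloor\frac{16}7\sqrt L\rfloor+5$. The four-letter case follows from the binary case by considering the indicator of each letter.
* **Small-error approximation of OR [16].** For $0<\varepsilon\le1/2$, there is a real polynomial $g$ of degree $O(\sqrt{L\ln(1/\varepsilon)})$ with $g(0)=1$ and $|g(j)|\le\varepsilon$ for $j=1,\dots,L$.

Say that $F:\Sigma^L\to\mathbb R$ has *size* $r$ if $F(x)=\sum_{|u|\le r}c_u\binom xu$ with $\sum|c_u|\le L^r$.

A product of functions of sizes $r_i$ has size $2\sum r_i$. To see this, classify tuples of occurrences of $u_1,u_2,\dots$ by the relative order of their positions, including ties. At most $L^{\sum|u_i|}$ patterns occur. Each contributes either zero or a count $\binom xw$ with $|w|\le\sum|u_i|$.

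In particular,
$$D_z(x)=\sum_{|u|=r_0}\left(\binom xu-\binom zu\right)^2$$
has size $O(\sqrt L)$. It vanishes at $z$ and lies in $[1,4L^{2r_0}]$ elsewhere.

**Lemma 3.** *For each $z$ there is a function $I_z$ of size $O(L^{8/9})$ that is everywhere within $\eta$ of the indicator that $x$ and $z$ have the same first $k$ letters.*

*Proof.* Let $w=z[1,k]$. Take $g$ with $\varepsilon=\eta L^{-k}$, so that its degree is $d=O(L^{8/9})$. Let $I_z(x)$ be the sum of $g(i_k-k)$ over all occurrences $i_1<\dots<i_k$ of $w$ in $x$. There are at most $L^k$ occurrences, and $i_k=k$ only for the prefix. This gives the stated accuracy.

Newton's formula gives $g(j)=\sum_{i\le d}g_i\binom ji$ with $|g_i|\le2^i$. The factor $\binom{i_k-k}i$ counts the choices of $i$ further positions before $i_k$. Its sum over the occurrences of $w$ is therefore a sum of at most $2^{k+i}4^i$ subsequence counts of length $k+i$. The size is thus $O(k+d)$. ∎

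### A.3 Masked statistics

A *mask* is a function $\psi(y)=W(y|z)/\nu(y)$, where either $\nu=\mu$ and $m(z)\ge1$, or $\nu=2\mu'$ and $m'(z)\ge1/2$. In both cases $0<\psi\le1$ on possible outputs. Write
$$\Psi(x)=\sum_yW(y|x)\psi(y),\qquad h(\psi)=\sum_y\big(\sqrt\mu-\sqrt{\mu'}\big)^2\psi .$$
For the mask $\psi_t$, we have $\Psi(x_{t'})=\Pi(t,t')$.

**Lemma 4.** *For every mask and every $F$ of size $r$, there is a function $f$ such that*
$$\sum_yW(y|x)f(y)=F(x)\Psi(x)\quad\text{for all }x\in\Sigma^L,\qquad|f(y)|\le(L+|y|)^{Cr}\psi(y).$$

*Proof.* By linearity, it suffices to treat $F(x)=\binom xu$ with $|u|=r\ge1$. For the empty word, take $f=\psi$.

Work in the Banach algebra of series $\sum_yc_y\,y$ with $\sum\|c_y\|<\infty$. Words multiply by concatenation. The coefficients are real matrices indexed by $0,\dots,r$, and they commute with words. Let $Z_a$ have entries $Z_a(i-1,i)=\mathbf 1[u_i=a]$ and zeros elsewhere. Any product of $r+1$ such matrices vanishes. If $x=a_1\cdots a_L$, the $(0,r)$ entry of $\prod_j(1+Z_{a_j})$ is $\binom xu$.

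*The channel as a substitution.* For a tuple $S=(S_b)_{b\in\Sigma}$ of algebra elements, put $S_y=S_{y_1}S_{y_2}\cdots$. Suppose that $\|S_y\|$ grows at most polynomially in $|y|$. Define
$$U_a=p_D+(1-p_D)\sum_bQ(b|a)S_b,$$
$$T_a=\sum_wW(w|a)S_w=(1-p_I)\Big(1-\frac{p_I}4\sum_bS_b\Big)^{-1}U_a .$$
The series converge absolutely, and
$$\sum_yW(y|x)S_y=T_{a_1}\cdots T_{a_L}.\tag{3}$$
Since $Q$ is invertible, $S\mapsto U$ is an affine bijection. Choose scalars $\beta_a$ with $\sum_a\beta_aQ(b|a)=1/4$ for all $b$. They sum to 1. Put $\theta_a=p_I\beta_a/(1-p_D+p_Ip_D)$. Then, for a scalar $\theta$ depending only on the channel,
$$T_a=\theta\Big(1-\sum_b\theta_bU_b\Big)^{-1}U_a .$$

*A perturbed substitution.* Now let $S_b$ be the one-letter word $b$. Define
$$X=\sum_a\theta_aU_aZ_a,\qquad U_a'=(1+X)^{-1}U_a(1+Z_a).$$
The inverse exists because $X^{r+1}=0$. Let $S'$ be the tuple corresponding to $U'$.

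The part of $S_b'$ of degree zero in the $Z_a$ is $b$. Its part of degree $j\le r$ has norm at most $C^j$ and involves words of length at most $j+1$. In particular, $\|S'_y\|$ grows polynomially in $|y|$. Moreover,
$$1-\sum_a\theta_aU_a'=(1+X)^{-1}\Big(1-\sum_a\theta_aU_a\Big),$$
and hence $T_a'=T_a(1+Z_a)$.

The $T_a$ have scalar coefficients, so they commute with the $Z_b$. Applying (3) to $S'$ and to $S$ gives
$$\sum_yW(y|x)\,(S'_y)_{0,r}=\binom xu\sum_yW(y|x)\,y .$$
Write $(S'_y)_{0,r}=\sum_{y'}\Gamma(y,y')\,y'$, and set $f(y)=\sum_{y'}\Gamma(y,y')\psi(y')$. Applying the bounded linear functional $y\mapsto\psi(y)$ to the last display proves the identity.

*The bound.* There are at most $|y|^r$ ways to distribute degree $r$ among the letters of $y$. Thus $\sum_{y'}|\Gamma(y,y')|\le(C|y|)^r$. Every $y'$ that occurs is within $2r$ edits of $y$. When $p_I=p_D=0$, these edits are substitutions. Lemma 1, applied to the numerator and denominator of $\psi$, gives $\psi(y')\le(CL)^{4r}\psi(y)$. ∎

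**Lemma 5.** *If a mask has $h(\psi)\le1$, then*
$$\sum_y\mu\psi\le4,\qquad\sum_y\mu'\psi\le4,\qquad\sum_y|\mu-\mu'|\psi\le3\sqrt{h(\psi)} .\tag{4}$$
*If $h(\psi)\le\gamma$ and $F$ has size $O(L^{8/9})$, then*
$$\Big|\sum_x\Delta(x)F(x)\Psi(x)\Big|\le\eta .\tag{5}$$

*Proof.* One of $\sum\mu\psi$ and $\sum\mu'\psi$ is at most 1, by the definition of a mask. The triangle inequality in $\ell^2(\psi)$ bounds the other by 4. Cauchy–Schwarz then gives the third bound.

By Lemma 4, the sum in (5) equals $\sum_y(\mu-\mu')f$. By (4), words with $|y|\le L^2$ contribute at most $\exp(O(L^{8/9}\ln L))\sqrt\gamma\le\eta/2$. For longer words, Lemma 1 gives $|\mu-\mu'|\psi\le q^{-L}W(\cdot|z)$. Since $\mathbb P(|Y|\ge n)\le C^Le^{-cn}$, these words contribute at most $e^{-cL^2}$. ∎

### A.4 Analysis of rounding

Call a position $t$ *good* if $h(\psi_t)\le\gamma$, and *bad* otherwise. This depends only on the word $x_t$. Since $\sum_t\psi_t=1$, there are at most $\mathcal H/\gamma$ bad positions.

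**Lemma 6.** *If $t$ is good and $z=x_t$ is anchored, then $|\Delta(z)|\le\sqrt\eta$.*

*Proof.* Let $z_1,\dots,z_n$ be the distinct windows other than $z$ that start in $\mathcal B_t$ and share the first $k$ letters of $z$. Occurrences of this prefix are more than $\ell$ apart, because it is not periodic. Hence $n\le M\lceil L/\ell\rceil=O(L^{1/4})$. Put
$$H=I_z^2\prod_{i=1}^nD_{z_i},\qquad F=\begin{cases}(1-D_z)H&\text{if }\Delta(z)\ge0,\\-H&\text{if }\Delta(z)<0.\end{cases}$$
The function $F$ has size $O(L^{8/9})$, and $\Delta(z)F(z)\ge|\Delta(z)|/4$. For $x\neq z$ we have $F(x)\le0$, and therefore
$$\Delta(x)F(x)\ge-m(x)|F(x)| .$$
Because of this sign condition, we need no assumption on the support of $m'$.

Let $K=(5L^{2r_0})^{n+1}=\exp(O(L^{3/4}\ln L))$. Then $|F|\le4K$ everywhere. On windows other than $z$ that start in $\mathcal B_t$, we have $|F|\le\eta^2K$, since either the prefix differs or some $D_{z_i}$ vanishes. Mappability, (2) and (5) give
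$$\eta\ge\frac{|\Delta(z)|}{4\kappa}-\eta^2K-4K\eta .$$
Thus $|\Delta(z)|\le24\kappa K\eta\le\sqrt\eta$. ∎

**Lemma 7.** *The rounding $\hat m$ of any fractional spectrum satisfies*
$$\sum_{x\text{ not tandem}}|\hat m(x)-m(x)|\le\mathcal H/\gamma^2 .$$

*Proof.* We first count the anchored words that receive a wrong value.

*True windows.* Let $z=x_t$ be anchored, with $t$ good. Cauchy–Schwarz and (4) give
$$\Pi(t,t)^2\le v(z)\sum_y\mu'\psi_t^2\le4v(z).$$
So $v(z)\ge1/(4\kappa^2)$, and $z$ passes the test in the rounding rule. Lemma 6 and (2) give $\hat m(z)=m(z)$. Hence at most $\mathcal H/\gamma$ anchored windows receive a wrong value.

*False windows.* Let $z$ be anchored with $m(z)=0<\hat m(z)$. Use the mask $\psi^z=W(\cdot|z)/(2\mu')$, and write $\Psi^z$ for the corresponding $\Psi$. These masks sum to at most 1, because each such $z$ has $m'(z)\ge1/2$. So at most $\mathcal H/\gamma$ of them have $h(\psi^z)>\gamma$.

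For each of the others, apply (5) with $F=I_z^2$. As $z$ passed the test, $\Psi^z(z)=v(z)/2\ge1/(32\kappa^2)$. We bound the terms of $-\sum_x\Delta F\Psi^z$ from below:

- The term $x=z$ is at least $1/(256\kappa^2)$.
- Words with a different prefix contribute at least $-4\eta^2$, by (4).
- Windows with the same prefix are anchored. Those at good positions contribute at least $-16\sqrt\eta$, by Lemma 6 and (4).
- Those at bad positions contribute at least $-4\sum_{t\text{ bad}}\Psi^z(x_t)$.

All other terms are nonnegative. Since the total is at most $\eta$,
$$\sum_{t\text{ bad}}\Psi^z(x_t)\ge\frac1{2000\kappa^2}.$$
But $\sum_z\Psi^z(x_t)\le1$ for each $t$. So there are at most $2000\kappa^2\mathcal H/\gamma$ such words $z$.

*Higher levels.* Let $e_j$ be the total absolute error on words of level $j$. Each anchored error is at most $\kappa$, so $e_0\le C\kappa^3\mathcal H/\gamma$. The true spectrum satisfies (1), since $\sum_am(aw)$ and $\sum_bm(wb)$ both count the occurrences of $w$. By Lemma 2, distinct words $aw$ of level $j\ge1$ have distinct $w$. Therefore $e_j\le e_{j-1}+e_0$, and $\sum_je_j\le L^2e_0\le\mathcal H/\gamma^2$. ∎

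### A.5 Analysis of fitting

**Lemma 8.** *Fix $R\ge1$. With probability at least $1-CL^2\lambda^{-1/4}$, every fractional spectrum with $\|m'-m\|_1\le2R$ and $\Lambda(m')\ge\Lambda(m)-1$ satisfies $\mathcal H\le C\lambda^{-1/4}R$.*

*Proof.* First, $\Lambda(m;y)=\ln\mu(y)$. Indeed, the minimized expression is convex in $\ln\nu$. Its derivative vanishes at $\nu=\mu(y)$, because $W(y|x)\le\mu(y)$ on the support of $m$.

Put $\phi_x(y)=2\phi\big(W(y|x)/(2\mu(y))\big)$. Then $0\le\phi_x\le\min\{W(\cdot|x)/\mu,\,CL\}$, and $\phi_x=W(\cdot|x)/\mu$ for $x$ in the support of $m$. Define
$$\xi(y)=\sum_x(m'-m)(x)\,\phi_x(y)=\sum_xm'(x)\phi_x(y)-1\le\frac{\mu'(y)}{\mu(y)}-1 .$$
By concavity, $\phi(v/a)\le2\phi(v/2)/a$ for $0<a\le2$. Choosing $\nu=a\mu(y)$ therefore gives
$$\Lambda(m';y)-\Lambda(m;y)\le\omega(\xi(y)),\qquad\omega(v):=\min_{1/2\le a\le2}\Big\{\ln a-1+\frac{1+v}a\Big\}.$$

The function $\omega$ equals $\ln(1+v)$ on $[-1/2,1]$ and continues along its tangent lines outside that interval. It is increasing and 2-Lipschitz, and
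$$\omega(v)\le v-c\big(\sqrt{1+v}-1\big)^2\qquad(v\ge-1).$$
A read has law $\mu/G$, and $\mu'$ has total mass $G$. It follows that
$$\sum_i\mathbb E\,\omega(\xi(Y_i))\le-c\lambda\mathcal H .$$

Let $\Xi\ge0$ be the supremum of $\sum_i[\omega(\xi(Y_i))-\mathbb E\,\omega(\xi(Y_i))]$ over $\|m'-m\|_1\le2R$. Symmetrization and the contraction principle [18] give
$$\mathbb E\,\Xi\le CR\;\mathbb E\max_x\Big|\sum_i\sigma_i\phi_x(Y_i)\Big|,$$
where the $\sigma_i$ are independent uniform signs. Each of these $4^L$ sums has terms bounded by $CL$ and variance at most $CL\lambda$. Bernstein's inequality gives $\mathbb E\,\Xi\le CRL^2\sqrt\lambda$.

By Markov's inequality, $\Xi\le R\lambda^{3/4}$ with the stated probability. On this event, $-1\le-c\lambda\mathcal H+R\lambda^{3/4}$, which proves the lemma. ∎

**Proof of Theorem 1.** By (2), there are $O(L)$ radii $R_j$. Lemma 8 holds for all of them except with probability $CL^3\lambda^{-1/4}\le\exp(-L^{4/5})$. We work on this event.

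We claim that $\|\hat m-m\|_1\le R_j$ at the start of round $j$. This holds for $j=0$. If it holds for $j$, then $m$ is feasible, so the fitted vector has $\mathcal H\le C\lambda^{-1/4}R_j$. By Lemma 7, the new error on non-tandem words is at most
$$C\lambda^{-1/4}\gamma^{-2}R_j\le R_j/4 .\tag{6}$$
The error on tandem words is at most $\kappa4^k\le R_j/4$. Since $R_j/2\le R_{j+1}$, the claim follows.

In the last round, $R_j=4\kappa4^k=\exp(O(L^{3/4}))$. The left side of (6) is then less than 1, so every non-tandem value is exact.

In Step 3, therefore, $m$ is feasible and $\|m'-m\|_1\le2\kappa4^k$. Lemma 8 gives $\mathcal H\le\gamma$, so every position is good. Let $z=x_t$ be tandem. By Lemma 2, all other words in the support of $\Delta$ have a different prefix. Applying (4) and (5) with the mask $\psi_t$ and $F=I_z^2$ yields
$$|\Delta(z)|/(4\kappa)\le\eta+8\eta^2 .$$
Only true windows can have $\Delta>0$, so the positive part of $\Delta$ has mass at most $8\kappa\eta4^k<1/2$. The negative part has the same mass. Hence the nearest integer vector is $m$. The running time was bounded in Section 2.5. ∎

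## Appendix B: Proof of Theorem 2

Suppose that $|F|\le1$ and that $F$ depends only on a set $\mathcal J$ of coordinates. Let $Q^{-1}$ satisfy $\sum_bQ(b|a')Q^{-1}(b,a)=\mathbf 1[a=a']$. Define
$$f(y)=\sum_{a,b\in\Sigma^{\mathcal J}}F(a)\Big(\prod_{j\in\mathcal J}Q^{-1}(y_j,a_j)\,Q(b_j|a_j)\Big)\psi_t(y^{\mathcal J\to b}),$$
where $y^{\mathcal J\to b}$ is $y$ with the coordinates in $\mathcal J$ replaced by $b$. Under $W(\cdot|x)$, this function has mean $F(x)\Psi(x)$. It also satisfies $|f|\le C^{|\mathcal J|}\psi_t$.

Let $m'$ be the spectrum of another sequence of length $G$. Take $z=x_t$ with $\Delta(z)\ge1$, and let $d(x)$ be the Hamming distance from $z$. In each case we construct $F$ with $F(z)=1$ and $F\le0$ elsewhere, together with an estimator satisfying $|f|\le B\psi_t$.

*Case (a).* Put $\kappa=1/\min_t\Pi(t,t)$. Take $g$ from Section A.2 with $\varepsilon=(2\kappa L)^{-1/2}$, and let $F=(1-d)g(d)^2$. This is a polynomial in $d$ of degree $r=o(L)$, and $|F|\le1/(2\kappa)$ away from $z$. Write $F=\sum_{i\le r}F_i\binom di$ with $|F_i|\le2^i$. Each $\binom di$ is a sum of $\binom Li$ indicators depending on $i$ coordinates. So we may take $B=\sum_{i\le r}(2C)^i\binom Li=e^{o(L)}$.

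*Case (b).* Put $\kappa=4M^2$. As in (2), $\Pi(t,t)\ge1/\kappa$. Choose a set $\mathcal J$ of at most $M$ coordinates that distinguishes $z$ from the other words at the $M$ distinguished positions of row $t$. Let $F=(1-d)\mathbf 1[x_{\mathcal J}=z_{\mathcal J}]$. Then $|F|\le L$, and we may take $B=(L+1)C^{M+1}$.

In both cases $\sum_{x\ne z}m(x)|F(x)|\Psi(x)\le1/(2\kappa)$. Therefore
$$\frac1{2\kappa}\le\sum_x\Delta F\Psi\le B\sum_y|\mu-\mu'|\psi_t .$$
By (4), $h(\psi_t)\ge(6\kappa B)^{-2}$. If $\|\Delta\|_1=2n$, at least $n$ positions have $\Delta(x_t)\ge1$. Hence $\mathcal H\ge n(6\kappa B)^{-2}$.

By the Bhattacharyya bound, $m'$ is at least as likely as $m$ with probability at most $(1-\mathcal H/(2G))^N\le e^{-\lambda\mathcal H/2}$. There are at most $16^{Ln}$ spectra at distance $2n$. The union bound over $n\ge1$ is at most $e^{-L}$ once $\lambda\ge C\kappa^2B^2L$. ∎

## Appendix C: Proofs of Theorems 4 and 5

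By [1], two distinct windows of length $n$ agree with probability at most $2^{-nH_2}$ if they are disjoint, and at most $2^{-nH_2/2}$ if they overlap. So for $\bar L>2/H_2$, with high probability no word of length $L-1$ is repeated. The spectrum then determines $\mathbf s$.

### C.1 Proof of Theorem 4

Power means with exponent at most 1 are superadditive. Thus processing the output of a channel cannot increase its Gallager function. Forgetting the boundary between two outputs gives $E_{n+n'}\le E_n+E_{n'}$. Hence $E_n/n\to E$, monotonically along powers of two. Comparison with the noiseless channel gives
$$E(\rho)\le-\log\sum_ap_a^{1+\rho}\le(1+\rho)H_2/2,$$
so $\bar L^*\ge2/H_2$.

**Achievability.** Choose $\rho$ with $\bar LE(\rho)>1+\rho$, and map a read by maximum likelihood. Each window disjoint from the true one is independent of it. Gallager's bound [17] needs only this pairwise independence. It shows that a disjoint window is chosen with probability at most
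$$G^\rho2^{-E_L(\rho)}\le G^{-1-c}.$$

Without indels, we must also exclude shifts by $0<d<L$. Let
$$A(a,a')=\sum_b\sqrt{p_aQ(b|a)\,p_{a'}Q(b|a')} .$$
The pairs of positions $(j,j+d)$ form disjoint paths with $L$ edges in total. The averaged Bhattacharyya bound has a factor $\sqrt{\mathbf p}^{\,\top}A^e\sqrt{\mathbf p}$ for each path with $e$ edges, so it is at most $\|A\|^L$. For a unit vector $v\ge0$, the inequalities of Cauchy–Schwarz, Jensen and Hölder give
$$v^\top Av\le\sum_b\Big(\sum_ap_aQ(b|a)^{\frac1{1+\rho}}\Big)\Big(\sum_av_a^2Q(b|a)\Big)^{\frac\rho{1+\rho}}\le2^{-E(\rho)/(1+\rho)} .$$
So the $2L$ shifts also contribute at most $G^{-1-c}$.

In either case $\mathbb E\,P_e(\mathbf s)\le G^{-1-c}$. Apply Theorem 3 with $N=\lceil G\exp(L^{9/10})\rceil$.

**Converse.** We use the tightness of the random coding bound [17]. For a finite memoryless channel with Gallager function $E_0$, and i.i.d. random codes of rate $R>0$, the mean optimal error probability has exponent $\max_{0\le\rho\le1}\{E_0(\rho)-\rho R\}$.

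Let $\bar L<\bar L^*$. As $b$ runs through the powers of two, the closed sets $\{\rho\in[0,1]:E_b(\rho)\ge b(1+\rho)/\bar L\}$ decrease and have empty intersection. Fix $b$ for which this set is empty.

Modify the channel on $\Sigma^b$ so that it reveals its input, in place of the output, whenever the output is longer than a fixed cutoff. The new channel has a finite alphabet and can simulate the old one. Its Gallager function $E_0$ tends uniformly to $E_b$ as the cutoff grows. We may therefore assume
$$E_0(\rho)<b(1+\rho)/\bar L\qquad(0\le\rho\le1).\tag{7}$$

Take $\lfloor G/(3L)\rfloor$ windows spaced $3L$ apart, and put $n=\lfloor L/b\rfloor$. Keep those with the most common suffix of length $L-nb$. Conditionally on the suffixes, their first $n$ blocks form an i.i.d. code with $G^{1-o(1)}$ codewords and rate tending to $b/\bar L$.

Let $V_j$ be the output law of codeword $j$ under the modified channel. The least possible sum of the error probabilities of the codewords is
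$$Z=\sum_y\Big(\sum_jV_j(y)-\max_jV_j(y)\Big).$$
A read mapper yields a decoder for this code, so $GP_e(\mathbf s)\ge Z$. By (7) and tightness, $\mathbb EZ\ge G^c$.

Removing codeword $j$ lowers $Z$ by
$$d_j=\sum_y\min\{V_j(y),\max_{i\ne j}V_i(y)\}\in[0,1],$$
and $\sum_jd_j\le2Z$. The Efron–Stein inequality gives $\operatorname{Var}Z\le\mathbb E\sum_jd_j^2\le2\,\mathbb EZ$. So $P_e(\mathbf s)\ge G^{c-1}/2$ with probability tending to 1.

For such a genome, any algorithm achieves perfect layout with probability at most $G(1-P_e)^N$. The factor $G$ accounts for guessing the global rotation. This bound tends to zero when $N\ge G^{1-o(1)}$. ∎

### C.2 Proof of Theorem 5

By Theorem 1, it suffices to prove $M$-mappability with high probability for some constant $M$. Choose $\varepsilon>0$ with $\bar LJ>1+\varepsilon$, and put
$$\mathcal A_x=\{y:4^{|y|}W(y|x)\ge G^{1+\varepsilon}\}.$$

The likelihood $W(Y|x)$ is at least the probability of the edit operations that actually occurred. Thus $2|Y|+\log W(Y|x)$ is bounded below by a sum of $L$ i.i.d. variables. They have mean $J$ and exponential tails, and by symmetry their law does not depend on $x$. Hence $W(\mathcal A_x^c|x)\le e^{-cL}$ for every $x$.

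Fix $t$, and put $a_{t'}=W(\mathcal A_{x_t}|x_{t'})$. Splitting the definition of $\Pi$ according to whether $y\in\mathcal A_{x_t}$ gives, for any set $\mathcal B$,
$$\sum_{t'\notin\mathcal B}\Pi(t,t')\le e^{-cL}+\sum_{t'\notin\mathcal B}a_{t'} .\tag{8}$$

A uniform input produces an output that is uniform given its length. So for a window disjoint from $x_t$,
$$\mathbb E[a_{t'}\mid x_t]\le\sum_{y\in\mathcal A_{x_t}}4^{-|y|}\le G^{-1-\varepsilon}.$$

Let $r=\lceil4/\varepsilon\rceil$. Sum $a_{t_1}\cdots a_{t_r}$ over all ordered tuples whose windows are disjoint from one another and from $x_t$. The expectation is at most $G^{-\varepsilon r}$. Except with probability $G^{-2}$, the sum is therefore at most $G^{-\varepsilon r/2}$.

On this event, some union $\mathcal B$ of at most $r$ intervals of length $2L$ satisfies $\sum_{t'\notin\mathcal B}a_{t'}\le G^{-\varepsilon/2}$. Otherwise, choosing $t_1,\dots,t_r$ successively would make the sum exceed $G^{-\varepsilon r/2}$. By (8) and a union bound over $t$, the genome is $2r$-mappable with probability at least $1-1/G$. ∎
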